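\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Total non-negativity and restricted growth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The matrices of binomial coefficients, Stirling numbers and Lah numbers each express a family of polynomials $(x-e_1)\cdots(x-e_m)$ in terms of a second family $(x-a_1)\cdots(x-a_k)$. Galvin and Pacurar showed that if $(a_1,a_2,\ldots)$ is non-decreasing, then such a matrix is totally non-negative when $(e_1,e_2,\ldots)$ satisfies a restricted growth condition, and has a negative entry otherwise. Their proof repeatedly changes the weights on a planar network.

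We give a short, self-contained proof, by an induction that removes the factor $x-e_1$ and needs only elementary column operations. A companion argument with row operations gives Galvin and Zhang's extension to arbitrary $(a_1,a_2,\ldots)$.
\end{abstract}

\section{Introduction}

A real matrix is called {\em totally non-negative} when none of its minors is negative. Many triangular arrays of enumerative combinatorics have this property; see \cite{Brenti, FallatJohnson} for background. This note concerns a family of such arrays that was studied by Galvin and Pacurar \cite{GalvinPacurar}.

Let $\ba=(a_1,a_2,\ldots)$ and $\be=(e_1,e_2,\ldots)$ be real sequences of the same length, finite or infinite, and put
$$
A_k=\prod_{i=1}^k(x-a_i), \qquad E_m=\prod_{i=1}^m(x-e_i),
$$
with $A_0=E_0=1$. Since $A_k$ has degree $k$, there is a unique lower triangular matrix $S^{\ba,\be}$, with rows and columns numbered from $0$, such that
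\begin{equation} \label{eq-def}
E_m=\sum_{k} S^{\ba,\be}(m,k)\,A_k \qquad \mbox{for every $m$.}
\end{equation}
For sequences of length $n$ it has $n+1$ rows and columns. Its entries are, for example,
\begin{itemize}
\item the binomial coefficients, if $a_i=0$ and $e_i=-1$;
\item the Stirling numbers of the second kind, if $a_i=i-1$ and $e_i=0$;
\item the unsigned Stirling numbers of the first kind, if $a_i=0$ and $e_i=1-i$; and
\item the Lah numbers, if $a_i=i-1$ and $e_i=1-i$.
\end{itemize}
All four examples satisfy the following condition from \cite{GalvinPacurar}.

\begin{defn} \label{def-rg}
Let $\ba$ be non-decreasing. Set $f(1)=1$ and, for as long as $e_i\leq a_{f(i)}$, set $f(i+1)=f(i)+1$ if $e_i=a_{f(i)}$ and $f(i+1)=f(i)$ if $e_i<a_{f(i)}$. We call $\be$ a {\em restricted growth sequence} relative to $\ba$ if $e_i\leq a_{f(i)}$ for every $i$.
\end{defn}

So $\be$ is read from left to right against a ceiling, which starts at $a_1$ and moves to the next term of $\ba$ each time it is touched. Note that $f(i)\leq i$. Our purpose is to give a short proof of the main theorem of \cite{GalvinPacurar}.

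\begin{thm}[Galvin and Pacurar] \label{thm-main}
Suppose that $\ba$ is non-decreasing.
\begin{enumerate}
\item \label{item-yes} If $\be$ is a restricted growth sequence relative to $\ba$, then $S^{\ba,\be}$ is totally non-negative.
\item \label{item-no} If it is not, then $S^{\ba,\be}$ has a negative entry, and in particular is not totally non-negative.
\end{enumerate}
\end{thm}

Besides the examples above, the theorem covers rook numbers of Ferrers boards and graph Stirling numbers of chordal graphs \cite[Sections 1 and 2]{GalvinPacurar}.

The original proof derives two explicit formulas for the entries of $S^{\ba,\be}$, and uses them to realize it as the path matrix of a planar network in which some weights may be negative. It then removes the negative weights by a sequence of ``pivots'', each shown to preserve the path matrix, and applies Lindstr\"om's lemma \cite{Lindstrom}. The only other proof we know of comes from Galvin and Zhang's treatment of arbitrary $\ba$ \cite{GalvinZhang}, which relies on the same network and pivoting lemmas.

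We avoid all of this by changing the factor that is split off from $E_m$. The usual recurrence for $S^{\ba,\be}(m,k)$ splits off the last factor $x-e_m$, and produces a multiplier $a_{k+1}-e_m$ that varies with the row and may be negative. We split off the {\em first} factor $x-e_1$, which is common to all rows after row $0$. If $e_1=a_1$ it cancels, and if $e_1<a_1$ it acts by column operations with the positive multipliers $a_{k+1}-e_1$. These are precisely the two alternatives in Definition \ref{def-rg}. The proof is given in Section \ref{sec-proof}. Section \ref{sec-general}, which is not needed for Theorem \ref{thm-main}, proves the theorem of Galvin and Zhang in a similar way.

\medskip

The tools are classical. Operations on adjacent rows and columns have been basic to the subject since the work of Whitney \cite{Whitney}, and de Boor and DeVore \cite{deBoorDeVore} proved total positivity for splines by changing basis one knot at a time. Reducing a triangular matrix to a smaller one bordered by a $1$ is also a familiar step: see the left production matrices of Chen, Fu and Ruan \cite{ChenFuRuan} and, for a related recursive criterion, Br\"and\'en and Saud Maia Leite \cite{BrandenLeite}. Our cancellation step is an algebraic counterpart of the pivot in \cite[Lemma 3.7]{GalvinPacurar}, and a similar cancellation is used for a particular connection matrix by Ma\~nas \cite[Proposition 4.4]{Manas}. The negative entry that we exhibit is the one located in \cite{GalvinPacurar}.

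\section{Proof of Theorem \ref{thm-main}} \label{sec-proof}

Write $1\oplus M$ for the block matrix $\left[\begin{smallmatrix}1&0\\0&M\end{smallmatrix}\right]$. We need one standard fact.

\begin{lemma} \label{lem-ops}
If a finite matrix $M$ is totally non-negative, then so is $1\oplus M$, and so is any matrix obtained from $M$ by adding a non-negative multiple of a column to an adjacent column (or of a row to an adjacent row).
\end{lemma}

\begin{proof}
Each minor of $1\oplus M$ is $0$, $1$ or a minor of $M$. Now add $c\geq 0$ times column $k'=k\pm1$ of $M$ to column $k$. A minor can change only if it uses column $k$ but not column $k'$. In that case we add to it $c$ times the determinant in which column $k'$ takes the place of column $k$. By adjacency the columns of this determinant are still in their natural order, so it is a minor of $M$ and is non-negative. For rows, transpose.
\end{proof}

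\begin{proof}[Proof (of Theorem \ref{thm-main})]
We start with item \ref{item-yes}. Any minor of $S=S^{\ba,\be}$ involves only finite initial segments of $\ba$ and $\be$, and these inherit the hypothesis. So we may assume that the sequences have finite length $n$, and use induction on $n$. If $n=0$ then $S=[1]$. For $n\geq1$ let $\be'=(e_2,\ldots,e_n)$. There are two cases.

\begin{itemize}
\item Suppose that $e_1=a_1$. Then $\be'$ is a restricted growth sequence relative to $\ba'=(a_2,\ldots,a_n)$. Multiplying the relations (\ref{eq-def}) for $\ba',\be'$ by $x-e_1=x-a_1$ shows that $S=1\oplus S^{\ba',\be'}$. This is totally non-negative by induction and Lemma \ref{lem-ops}.

\item Suppose that $e_1<a_1$. Then $\be'$ is a restricted growth sequence relative to $\ba''=(a_1,\ldots,a_{n-1})$, so $T=1\oplus S^{\ba'',\be'}$ is totally non-negative by induction and Lemma \ref{lem-ops}. For $m\geq1$, multiplying the relation (\ref{eq-def}) for $\ba'',\be'$ by $x-e_1$ gives
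$$
E_m=\sum_{k=0}^{n-1}T(m,k+1)\,(x-e_1)A_k=\sum_{k=0}^{n-1}T(m,k+1)\bigl(A_{k+1}+(a_{k+1}-e_1)A_k\bigr).
$$
Comparing coefficients of the $A_k$, and using $T(m,0)=0$, we get $S(m,n)=T(m,n)$ and
$$
S(m,k)=T(m,k)+(a_{k+1}-e_1)\,T(m,k+1) \qquad \mbox{for $0\leq k<n$.}
$$
The same holds for $m=0$, where both matrices have the row $(1,0,\ldots,0)$. Thus $S$ is obtained from $T$ by adding $a_{k+1}-e_1$ times column $k+1$ to column $k$, for $k=0,\ldots,n-1$ in that order. Since $a_{k+1}\geq a_1>e_1$, Lemma \ref{lem-ops} shows that $S$ is totally non-negative.
\end{itemize}

For item \ref{item-no}, let $j$ be the first index with $e_j>a_{f(j)}$, and put $\ell=f(j)$. The indices $i<j$ at which $f$ increases contribute to $E_j$ exactly the factors $x-a_1,\ldots,x-a_{\ell-1}$. Every other index $i<j$ has $e_i<a_{f(i)}\leq a_\ell$. Hence $E_j=A_{\ell-1}R$, where $R$ is the product of $x-e_j$, which is negative at $a_\ell$, and of linear factors that are positive at $a_\ell$. Expand $R$ in Newton form:
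$$
R=R(a_\ell)+c_1(x-a_\ell)+c_2(x-a_\ell)(x-a_{\ell+1})+\cdots.
$$
Multiplying by $A_{\ell-1}$ gives the expansion (\ref{eq-def}) of $E_j$, so $S^{\ba,\be}(j,\ell-1)=R(a_\ell)<0$.
\end{proof}

\section{Arbitrary sequences} \label{sec-general}

Galvin and Pacurar asked what happens when $\ba$ is not monotone. Galvin and Zhang \cite{GalvinZhang} answered this with a deletion algorithm, which we restate as a recursive definition. They keep the name ``restricted growth''; we use another word to distinguish it from Definition \ref{def-rg}.

\begin{defn} \label{def-adm}
Let $\ba$ and $\be$ be real sequences of finite length $n$. If $n=0$, the pair $(\ba,\be)$ is {\em admissible}. If $n\geq1$, let $j$ be the first index with $e_j\geq a_1$, or $j=n$ if there is no such index. Let $\ba'=(a_2,\ldots,a_n)$, and let $\hat{\be}$ be $\be$ with its $j$th term deleted. Then $(\ba,\be)$ is {\em admissible} if $e_j\leq a_1$ and $(\ba',\hat{\be})$ is admissible.
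\end{defn}

\begin{thm}[Galvin and Zhang] \label{thm-general}
If $(\ba,\be)$ is admissible then $S^{\ba,\be}$ is totally non-negative. Otherwise $S^{\ba,\be}$ has a negative minor whose rows are consecutive.
\end{thm}

In \cite{GalvinZhang} the columns of the negative minor are also taken to be consecutive; we do not pursue that refinement. The proof below removes $x-a_1$ in place of $x-e_1$, and amounts to Whitney's elimination \cite{Whitney} applied to column $0$.

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For $n\geq1$ write $S=S^{\ba,\be}$, and take $j$, $\ba'$ and $\hat{\be}$ from Definition \ref{def-adm}. Setting $x=a_1$ in (\ref{eq-def}) gives $S(m,0)=\prod_{i=1}^m(a_1-e_i)$, which is positive for $m<j$. If $e_j>a_1$, then $(\ba,\be)$ is not admissible and $S(j,0)<0$, as required. So assume that $e_j\leq a_1$. Then $(\ba,\be)$ is admissible if and only if $(\ba',\hat{\be})$ is.

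Let $T=1\oplus S^{\ba',\hat{\be}}$. For $m\geq1$, row $m$ of $T$ lists the coefficients of $(x-a_1)\prod_{i=1}^{m-1}(x-\hat e_i)$ in the basis $A_0,\ldots,A_n$. If $m\leq j$, this polynomial is
$$
(x-a_1)E_{m-1}=E_m-(a_1-e_m)E_{m-1}.
$$
If $m>j$, then $j<n$, which forces $e_j=a_1$, and the polynomial is $E_m$. So the rows $S_m$ and $T_m$ of the two matrices satisfy
\begin{equation} \label{eq-rows}
S_m=\begin{cases}
T_m+(a_1-e_m)S_{m-1} & \mbox{if $1\leq m\leq j$,}\\
T_m & \mbox{otherwise.}
\end{cases}
\end{equation}

\begin{itemize}
\item Suppose that $(\ba',\hat{\be})$ is admissible, so that $T$ is totally non-negative by induction and Lemma \ref{lem-ops}. By (\ref{eq-rows}), $S$ is obtained from $T$ by adding $a_1-e_m\geq0$ times row $m-1$ to row $m$, for $m=1,\ldots,j$ in that order. By Lemma \ref{lem-ops}, $S$ is totally non-negative.

\item Suppose that it is not. By induction $T$ has a minor $D<0$ on rows $p,p+1,\ldots,q$, with $p\geq1$, and on a set of columns $K\subseteq\{1,\ldots,n\}$. If $p>j$, then $D$ is a minor of $S$ on the same rows. If $p\leq j$, consider the minor of $S$ on rows $p-1,p,\ldots,q$ and columns $\{0\}\cup K$. By (\ref{eq-rows}) we may replace $S_q,\ldots,S_p$, in that order, by $T_q,\ldots,T_p$ without changing its value. These new rows vanish in column $0$, so the minor equals $S(p-1,0)\,D$. This is negative, because $p-1<j$. \qedhere
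\end{itemize}
\end{proof}

\end{document}
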